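# A direct proof of Gal's compression theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gal proved that the type function of a space of finite asymptotic dimension bounds its $L^p$ compression from below. We prove this with one formula and two short estimates. The upper bound counts non-zero coordinates, and the lower bound uses one coordinate per scale. No property A kernels, partitions of unity or random partitions appear. The proof needs no bounded geometry and loses no constants in the lower bound. We also show that one non-strict inequality in the original statement must in general be strict.

## 1. Statement

Let $(X,d)$ be a non-empty metric space and let $k\ge0$ be an integer. An *$r$-cover* is a cover of $X$ in which every point lies in at most $k+1$ members and every ball $B_r(x)$ lies in some member. Its *mesh* is the supremum of the diameters of its members.

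The *type function* $D_k(r)$ is the infimum of the meshes of $r$-covers. It is non-decreasing in $r$. The space has *asymptotic dimension at most $k$* if $D_k(r)<\infty$ for all $r>0$.

Balls may be taken open or closed. We do not require covers to be open. This changes nothing for spaces of bounded geometry, which are discrete. In general it can only decrease $D_k$, which strengthens the theorem below.

Fix $1\le p<\infty$, $c>0$ and a non-decreasing function $u\colon[c,\infty)\to[0,\infty)$. Let $\mu=du^p$ be the Stieltjes measure on $[c,\infty)$, with $u$ extended by zero to the left of $c$. Thus
$$\mu([c,t])\ge u(t)^p .$$
Section 4.3 treats the convention in which $\mu$ has no atom at $c$. Assume that
$$I:=\int_{[c,\infty)}\frac{d\mu(s)}{s^p}<\infty. \tag{1}$$
As in [G], the target space is $E=L^p([c,\infty),du^p)\otimes\ell^p(X)$, that is, $L^p(\mu;\ell^p(X))$. Its norm is given by
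$$\|F\|^p=\int\sum_{z\in X}|F(s,z)|^p\,d\mu(s).$$

Gal's main theorem [G, Theorem 1.1.1] states that if $X$ has bounded geometry and asymptotic dimension at most $k$, then some Lipschitz map $\theta\colon X\to E$ satisfies
$$d(x,y)\ge D_k(t)\ \Longrightarrow\ \|\theta(x)-\theta(y)\|\ge u(t). \tag{G}$$

The argument in [G] gives this bound at large distances and up to multiplicative constants. Read literally, (G) can fail in the boundary case $d(x,y)=D_k(t)$, as Section 4.1 shows. Taking $\varepsilon=1$ in the following theorem gives (G) exactly in every other case.

**Theorem.** *Let $X$ be any metric space of asymptotic dimension at most $k$, let $u$ satisfy (1), and let $0<\varepsilon\le1$. There is a map $\theta\colon X\to E$ such that, for all $x,y\in X$ and $t\ge c$,*
$$\|\theta(x)-\theta(y)\|\le\frac2\varepsilon\,\bigl(2(k+1)I\bigr)^{1/p}\,d(x,y), \tag{2}$$
$$d(x,y)>D_k(\varepsilon t)\ \Longrightarrow\ \|\theta(x)-\theta(y)\|\ge u(t). \tag{3}$$

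The parameter $\varepsilon$ adds no work. It recovers the boundary case of (G) when, for example, $D_k$ is strictly increasing or linear (Section 4.2).

## 2. Earlier proofs and what is new

Gal's proof is a quantitative form of the Higson–Roe argument [HR] that finite asymptotic dimension implies property A. It has four steps.

1. It normalizes the functions $d(x,X\setminus U)$ to an $\ell^p$ partition of unity and proves a Lipschitz estimate for the quotients.
2. It combines these with a second normalized family to obtain unit vectors $\xi_x\in\ell^p(X)$ supported near $x$. This needs bounded geometry and a second Lipschitz estimate [G, Theorem 3.2.1].
3. It bounds a property A profile in terms of the generalized inverse of $D_k$ [G, §3.2].
4. It integrates the kernels $\xi$ over all scales and gets the lower bound from disjointness of supports [G, §2.4].

Tessera [T, Proposition 1] gives a short dyadic version of step 4. It takes kernels supported in balls as its input, and its conclusion also holds up to constants. Gal's proof, with or without this substitution, is the simplest earlier proof of the general theorem that I know.

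For spaces of finite Nagata dimension, where $D_k$ is linearly bounded, there are other routes to related embeddings.

- Lang and Schlichenmaier [LS] embed sufficiently small powers of the metric into products of trees.
- Naor and Silberman [NS] construct padded random partitions, which give Hilbert space embeddings of $(X,d^\alpha)$ for all $0<\alpha<1$.
- Gartland, Vergara and Zheng [GVZ] use stochastic embeddings to obtain uniformly Lipschitz group actions on $\ell^1$ with compression exponent 1.

**What is new.** The proof below omits steps 1–3 altogether. Separating $x$ from $y$ does not require unit vectors with disjoint supports. It requires only one member of the cover that contains a ball about $x$ and misses $y$. So the coordinates need no normalization, and they can be labelled by points of $X$ arbitrarily. Indexing the covers by $r$ rather than by their mesh makes (1) exactly the integral that bounds the Lipschitz constant, so $D_k$ is never inverted.

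The shorter argument also gives a stronger result. It removes bounded geometry and the constants in the lower bound. It also replaces the factor $(k+1)^{2/p}$ in Gal's Lipschitz estimate by $(k+1)^{1/p}$.

**What is borrowed.** Combining bump functions over all scales is Assouad's technique [A]. The bump functions below and the count of $2(k+1)$ non-zero terms are standard. For example, David [D, Lemmas 3.3 and 3.4] uses both to build non-injective maps to $\mathbb R^n$. Weighting scales by a Stieltjes measure comes from [G].

## 3. Proof

We use the routine fact that the infimum defining $D_k(r)$ is attained. It is verified at the end of this section.

**The map.** For each $r\in\{2^n:n\in\mathbb Z\}$, take an $r$-cover of mesh $D_k(r)$. For each $x$, choose one member containing $B_r(x)$, and discard the members never chosen. At most $|X|$ members remain. List them as $(U_{r,z})_{z\in X}$, each exactly once, filling unused places with the empty set.

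For $s\ge c$, let $r(s)$ be the power of two in $(\varepsilon s/2,\varepsilon s]$. Fix $o\in X$ and define
$$f_{r,z}(x)=\min\Bigl\{1,\frac{d(x,X\setminus U_{r,z})}{r}\Bigr\},\qquad
\theta(x)(s,z)=f_{r(s),z}(x)-f_{r(s),z}(o),$$
where $d(x,\emptyset)=\infty$.

The function $f_{r,z}$ is $(1/r)$-Lipschitz and vanishes outside $U_{r,z}$. It equals $1$ at $x$ whenever $B_r(x)\subseteq U_{r,z}$. Each $\theta(x)$ is a step function of $s$, hence measurable, and
$$\|\theta(x)-\theta(y)\|^p=\int\sum_{z\in X}\bigl|f_{r(s),z}(x)-f_{r(s),z}(y)\bigr|^p\,d\mu(s). \tag{4}$$

**Upper bound.** At most $2(k+1)$ members of each cover contain $x$ or $y$. So the sum in (4) has at most $2(k+1)$ non-zero terms, each at most $(d(x,y)/r(s))^p$. Since $r(s)>\varepsilon s/2$,
$$\|\theta(x)-\theta(y)\|^p\le 2(k+1)\,(2/\varepsilon)^p\,I\,d(x,y)^p .$$
This is (2). Taking $y=o$ shows that $\theta(x)\in E$.

**Lower bound.** Suppose $d(x,y)>D_k(\varepsilon t)$ and $c\le s\le t$. Some member $U_{r(s),z}$ contains $B_{r(s)}(x)$. Its diameter is at most $D_k(r(s))\le D_k(\varepsilon t)$, so it misses $y$. The corresponding term in (4) therefore equals $1$. Integrating over $[c,t]$ gives
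$$\|\theta(x)-\theta(y)\|^p\ge\mu([c,t])\ge u(t)^p .$$
This is (3). ∎

**The infimum is attained.** This is immediate for integer-valued metrics, such as those of graphs and groups. It is also unnecessary if one accepts $D_k+1$ in place of $D_k$ in (3). In general it follows from a standard compactness argument.

View a family $(V_x)_{x\in X}$ of subsets of $X$ as a point of the compact space $\{0,1\}^{X\times X}$. Let $K_S$ be the set of families such that

- $B_r(x)\subseteq V_x$ and $\operatorname{diam}V_x\le S$ for all $x$;
- no point lies in $k+2$ pairwise distinct sets $V_x$.

Any violation is witnessed by finitely many relations $y\in V_x$ or $y\notin V_x$, so $K_S$ is closed. For $S>D_k(r)$ these sets are non-empty and nested, so they have a common point. The distinct sets of that family form an $r$-cover of mesh $D_k(r)$. ∎

## 4. Comparison with the printed statement

Nothing in this section is needed for the proof above.

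### 4.1. The boundary case of (G) is false in general

Let $a_n=2^{3^n}$ and $X=\{a_0,a_1,\dots\}\subset\mathbb Z$. This space has bounded geometry. Put $t_n=a_n^3/2$.

Every gap to the right of $a_n$ is longer than $t_n$. So $\{a_0,\dots,a_n\}$ and the remaining singletons form a $t_n$-cover of multiplicity one. Hence $X$ has asymptotic dimension zero, and for every $k$,
$$D_k(t_n)\le d(a_0,a_n).$$

The function $u(t)=\sqrt t-1$ on $[1,\infty)$ satisfies (1) for every $p$. If an $L$-Lipschitz map satisfied (G), we would have
$$a_n^{3/2}/\sqrt2-1=u(t_n)\le\|\theta(a_n)-\theta(a_0)\|\le La_n$$
for all $n$, which is impossible. So the strict inequality in (3) cannot be dropped, even under all of Gal's hypotheses.

### 4.2. Recovering Gal's conclusions

**The compression bound.** Let $D_k^{-1}(S)=\inf\{t>0:D_k(t)\ge S\}$, as in [G]. Gal's proof bounds the compression below by $u\circ D_k^{-1}$, up to constants.

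Take $\varepsilon=1/2$ in the Theorem. If $t=D_k^{-1}(d(x,y))$ lies in $[c,\infty)$, then $D_k(t/2)<d(x,y)$. So (3) gives the same bound without constants:
$$\|\theta(x)-\theta(y)\|\ge u\bigl(D_k^{-1}(d(x,y))\bigr).$$

**The boundary case.** Suppose some $\varepsilon\in(0,1)$ satisfies $D_k(\varepsilon t)<D_k(t)$ for all $t\ge c$. Then (3) implies (G) exactly as printed. This applies whenever $D_k$ is strictly increasing.

It also applies to linear type functions. Suppose $0<\alpha\le\beta$, with $D_k(t)\le\beta t$ for all $t>0$ and $D_k(t)\ge\alpha t$ for $t\ge c$. Then any $\varepsilon<\alpha/\beta$ works.

**The logarithmic example.** Let $a>0$ and $u(t)=t(\log t)^{-(1+a)/p}$, with $\log c\ge(1+a)/p$. For $t\ge c$,
$$0\le\frac{(u^p)'(t)}{t^p}\le\frac{p}{t(\log t)^{1+a}} .$$
The right side is integrable on $[c,\infty)$. Thus $u$ is non-decreasing and satisfies (1), as asserted in [G].

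### 4.3. The convention at $c$

One may prefer to read $du^p$ as the measure $\mu_0$ obtained from $\mu$ by deleting the atom at $c$. If $\mu_0=0$, the target is the zero space and no positive lower bound is possible.

Otherwise, choose $b>c$ with $m:=\mu_0([c,b])>0$. Run the proof with $\mu_0$ and $\varepsilon c/b$ in place of $\mu$ and $\varepsilon$. For $d(x,y)>D_k(\varepsilon t)$, it gives
$$\|\theta(x)-\theta(y)\|^p\ge M:=\mu_0([c,bt/c]).$$
Since $bt/c\ge\max\{b,t\}$, we have $M\ge m$ and
$$u(t)^p\le\mu(\{c\})+M\le\bigl(1+\mu(\{c\})/m\bigr)M .$$
So a constant multiple of $\theta$ is Lipschitz and satisfies (3) under this convention too.
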